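# Prime factorization of graphs up to Weisfeiler–Leman equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that prime factorization with respect to the Cartesian, strong and direct products remains unique when isomorphism is weakened to $m$-dimensional Weisfeiler–Leman equivalence, for any $m\ge3$, or to quantum isomorphism. For $m=2$ we find all exceptions. For the Cartesian product the only one is that the Shrikhande graph imitates $K_4\square K_4$. We also determine the coherent configuration of every Cartesian product of connected graphs. The proofs rest on a classification of the irreducible varieties of matrices that are closed under transposition and under the matrix and entrywise products.

## 1. Introduction

Write $X\equiv_m Y$ if the $m$-dimensional Weisfeiler–Leman algorithm $\mathrm{WL}_m$ does not distinguish the graphs $X$ and $Y$. Equivalently, they satisfy the same sentences of counting logic with $m+1$ variables [4]. The classical case $m=2$ computes the coherent configuration $\mathrm{WL}(X)$.

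The three standard graph products have unique prime factorization on the classes listed in the table below, by theorems of Sabidussi, Vizing, Dörfler–Imrich and McKenzie (see [9]). We ask how much of this factorization $\mathrm{WL}_m$ sees.

### Previous results

Shrikhande [14] and Egawa [7] settled the case of Cartesian powers of a complete graph. Let $S$ denote the Shrikhande graph.

**Egawa's theorem** ([7]; see also [3, §9.2]). *A distance-regular graph with the intersection array of the Hamming graph $H(n,q)$ is a Cartesian product of copies of $K_q$ and, only when $q=4$, copies of $S$.*

The best general results are due to Cai, Guo, Gavrilyuk and Ponomarenko [5]. For connected graphs and the Cartesian product they prove the following.

- The *number* of prime factors is $\mathrm{WL}_6$-invariant.
- Suppose that $X$ is $\mathrm{WL}_6$-*closed*, meaning that $\mathrm{WL}_6$ induces the same partition of pairs as $\mathrm{WL}_2$. Then $\mathrm{WL}(X)$ is a tensor product over the $\equiv_2$-classes of prime factors, and each tensor factor is contained in an exponentiation by a symmetric group.

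They ask whether 6 can be lowered in either statement, and whether the containment is an equality. An earlier tensor decomposition, under a condition on eigenvalues, is in [1]. On the quantum side, quantum automorphism groups of products were computed under spectral conditions by Banica and Bichon [2], and for Hamming graphs by Gromada [8].

### New results

In $\mathbb Z_4^2$ put $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=-e_1-e_2$. Then $S=\mathrm{Cay}(\mathbb Z_4^2,\{\pm e_1,\pm e_2,\pm e_3\})$. Let
$$R=\mathrm{Cay}(\mathbb Z_4^2,\{\pm e_1,\pm e_2,2e_1,2e_2,\pm(e_1-e_2)\}).$$
Write $X^\circ$ for $X$ with a loop at every vertex, and $\overline S$ for the complement of $S$.

| Product $*$ | Class of graphs | Base graphs $Q$ | Exceptional graphs $Q^\#$ |
|---|---|---|---|
| Cartesian $\square$ | connected, simple | $K_4$ | $S$ |
| strong $\boxtimes$ | connected, simple | $C_4$ | $R$ |
| direct $\times$ | connected, non-bipartite, loops allowed | $K_4,\ C_4^\circ$ | $\overline S,\ R^\circ$ |

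We shall see that each $Q^\#$ is prime and that $Q^\#\equiv_2Q*Q$.

**Theorem A.** *Fix one of the three products, and let $X,Y$ belong to its class.*

1. *Let $\equiv$ be $\equiv_m$ for some $m\ge3$, or quantum isomorphism. Then $X\equiv Y$ if and only if the prime factors of $X$ can be matched bijectively with those of $Y$ so that matched factors are $\equiv$-equivalent.*
2. *The same holds for $\equiv_2$ after every exceptional factor $Q^\#$ is replaced by two copies of $Q$.*

By [13], quantum isomorphism is the same as equality of homomorphism counts from all planar graphs.

Say that $\mathrm{WL}_m$ *identifies* $X$ if $Y\equiv_mX$ implies $Y\cong X$.

**Corollary.** *For each of the three products, on its class:*

1. *The number of prime factors is $\mathrm{WL}_3$-invariant. The only primes that are $\equiv_2$-equivalent to a composite graph are the exceptional graphs.*
2. *For $m\ge3$, $\mathrm{WL}_m$ identifies a graph if and only if it identifies all its prime factors.*
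3. *$\mathrm{WL}_2$ identifies a graph if and only if it identifies all its prime factors and no base graph occurs twice among them.*

Suppose that $X_1,\dots,X_n$ are pairwise $\equiv_2$-equivalent, so that their basis relations correspond canonically. Their *exponentiation* by $\mathrm{Sym}(n)$ [5] is the coherent configuration in which the class of $(x,y)$ is the multiset of the classes of $(x_1,y_1),\dots,(x_n,y_n)$.

**Theorem B.** *Let $X$ be any connected simple graph. Partition its Cartesian prime factors into $\equiv_2$-classes, but place $S$ in the class of $K_4$. Let $X_C$ be the product of the factors in the class $C$. Then*
$$\mathrm{WL}(X)=\bigotimes_C\mathrm{WL}(X_C).$$
*If $S\notin C$, then $\mathrm{WL}(X_C)$ equals the exponentiation of the factors by $\mathrm{Sym}(|C|)$. If $S\in C$, it is the distance scheme of the Doob graph $X_C$.*

These results answer the three questions of [5]. In both statements the optimal dimension is 3, and the containment is an equality unless $S$ is a repeated factor (see Section 6).

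The idea of the proof is to drop addition from the definition of coherent closure. The matrix product and the entrywise product both preserve Kronecker products, whereas addition does not. We therefore attach to a graph a variety of matrices instead of an algebra. Section 3 classifies such varieties, and Section 4 shows that their building blocks are the prime factors.

## 2. Preliminaries

Let $\mathrm{Mat}(\Omega)$ be the space of complex matrices indexed by a finite set $\Omega$, with identity $I$, all-ones matrix $J$ and entrywise product $\circ$. By *the operations* we mean the matrix product, $\circ$, and transposition. Topological terms refer to the Zariski topology.

For $\Omega=\prod\Delta_i$, the Kronecker products $\bigotimes M_i$ form a closed cone that is stable under the operations. Its tangent space at $I$ consists of the *Kronecker sums* $\sum_i I\otimes\dots\otimes M_i\otimes\dots\otimes I$.

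A *coherent algebra* is a subspace containing $I,J$ and stable under the operations. It has a basis of $0/1$ matrices, which form a coherent configuration. We identify $\mathrm{WL}(X)$ with the smallest coherent algebra containing the adjacency matrix $A_X$. An *algebraic isomorphism* is a linear bijection of coherent algebras that preserves both products. It then preserves basis matrices and transposition.

### 2.1. The equivalences

We use three standard facts. They also hold with vertex weights and arc colours, which must then be preserved.

**(E1)** $X\equiv_2Y$ if and only if there is an algebraic isomorphism $\Phi:\mathrm{WL}(X)\to\mathrm{WL}(Y)$ with $\Phi(A_X)=A_Y$ [6].

**(E2)** $X\equiv_mY$ if and only if there is an *$m$-system* [4, 10]. This is a nonempty family $\mathcal F$ of partial isomorphisms of size at most $m+1$, closed under restriction, with the following property. For every $p\in\mathcal F$ with $|p|\le m$ there is a bijection $f_p$ of the vertex sets such that $p\cup\{z\mapsto f_p(z)\}\in\mathcal F$ for all $z$. If $m\ge2$, every $p\in\mathcal F$ satisfies $M_{xy}=\Phi(M)_{p(x)p(y)}$ for all $M\in\mathrm{WL}(X)$.

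**(E3)** A *quantum isomorphism* is a matrix $u$ of projections in a nonzero unital C\*-algebra, with all row and column sums equal to $1$, such that $A_Xu=uA_Y$. For scalar matrices, $Mu=uM'$ holds if and only if $u_{xx'}u_{yy'}=0$ whenever $M_{xy}\ne M'_{x'y'}$. Consequently $X\equiv_2Y$, and $Mu=u\Phi(M)$ for all $M\in\mathrm{WL}(X)$ [12].

All these equivalences are preserved by the three products. For (E2), take the maps of size at most $m+1$ whose coordinate projections belong to the given systems. For (E3), take tensor products.

### 2.2. The twisted square

Let $\mathcal K$ be the group algebra of the Klein four-group $\{1,g_1,g_2,g_3\}$, viewed as a coherent algebra on four points. For $w=w_0+\sum w_\alpha g_\alpha$, define $\sigma(w)\in\mathrm{Mat}(\mathbb Z_4^2)$ by
$$\sigma(w)_{xy}=\begin{cases}w_0^2&y-x=0,\\ w_0w_\alpha&y-x=\pm e_\alpha,\\ w_\alpha^2&y-x=2e_\alpha,\\ w_\alpha w_\beta&y-x=\pm(e_\alpha-e_\beta),\ \alpha\neq\beta.\end{cases}$$

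**Lemma 1.** *The map $\sigma$ preserves the operations, $I$ and $J$. The assignment $\sigma(w)\mapsto w\otimes w$ extends to an algebraic isomorphism of the linear spans.*

*Proof.* For the first claim, only the matrix product needs checking. The characters $\chi$ of $\mathbb Z_4^2$ diagonalize all the $\sigma(w)$. Put $\zeta_\alpha=\chi(e_\alpha)$, so that $\zeta_1\zeta_2\zeta_3=1$. If all $\zeta_\alpha$ are real, the eigenvalue is $(w_0+\sum\zeta_\alpha w_\alpha)^2$. Otherwise exactly one is real, say $\zeta_3=\zeta$, and the eigenvalue is
$$(w_0+w_1+\zeta w_2+\zeta w_3)(w_0-w_1-\zeta w_2+\zeta w_3).$$
In both cases it is a product of two characters of $\mathcal K$, so it is multiplicative in $w$.

The entries of $\sigma(w)$ and of $w\otimes w$ both run through all ten quadratic monomials. Hence the assignment extends to a linear bijection. It preserves both products on a spanning set. ∎

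The derivative of $\sigma$ at $1$ in the direction $g_1+g_2+g_3$ is $A_S$. Also $\sigma(g_1+g_2+g_3)=A_{\overline S}$ and $\sigma(1+g_1+g_2)=A_{R^\circ}$. Lemma 1 therefore gives $Q^\#\equiv_2Q*Q$ in every row of the table. This proves the "if" parts of Theorem A.

## 3. Coherent varieties

Let $|\Omega|\ge2$. A **coherent variety** is an irreducible closed cone $V\subseteq\mathrm{Mat}(\Omega)$ that contains $I,J$ and is stable under the operations.

A **parametrization** of $V$ consists of the following data.

- Integers $n_1,\dots,n_r\ge1$ and spaces $W_k=\mathbb C^{B_k}$, where the $B_k$ are disjoint sets of size at least 2.
- An associative bilinear product on each $W_k$, whose identity $\iota_k$ is a $0/1$ vector.
- A surjection $\nu:W=\prod W_k\to V$ satisfying (P1) and (P2) below, where $\iota=(\iota_k)$.

**(P1)** Every entry of $\nu(w)$ is a monomial with coefficient 1, of degree $n_k$ in $w_k$ for each $k$, and every such monomial occurs.

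**(P2)** $\nu(uv)=\nu(u)\nu(v)$ and $\nu(\iota)=I$.

Write $\circ$ for the coordinatewise product on $W$, and $j$ for the all-ones vector. Put $\kappa=j-\iota$.

By (P1), $\nu$ preserves $\circ$, and $V$ is a linearly embedded Segre–Veronese cone. In particular, a nonzero $\nu(w)$ determines each $w_k$ up to a scalar. If $\nu(w)$ is a nonzero $0/1$ matrix, then the nonzero coordinates of each $w_k$ are equal, so $w$ can be chosen to be a $0/1$ vector.

Let $\delta$ be the differential of $\nu$ at $\iota$. Then $\delta(W)$ is the tangent space of $V$ at $I$. By (P2), it is closed under commutators and $\nu(\exp w)=\exp\delta(w)$.

Call a coordinate $\beta$ *diagonal* if $\iota_\beta=1$, and a *colour* otherwise. Let $d(x,y)$ be the degree in the colours of the monomial at $(x,y)$. Since $\nu(\iota)=I$, we have $d(x,y)=0$ exactly when $x=y$. If $d(x,y)=1$, call $(x,y)$ an *arc* and let $c(x,y)$ be the colour in its monomial. Then
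$$\delta(w)_{xy}=w_{c(x,y)}\ \text{ if } d(x,y)=1,\qquad \delta(w)_{xy}=0\ \text{ if } d(x,y)\ge2,\tag{1}$$
and the diagonal part of $\delta(w)$ is $\delta(w\circ\iota)$. The tangent space is stable under transposition, so the arcs form an undirected graph $\Gamma$. Its adjacency matrix is $\delta(\kappa)$.

**Theorem C.** *Every coherent variety has a parametrization. For every parametrization $\nu$ there are an identification $\Omega=\prod_i\Delta_i$ and indices $k(i)$ such that*
$$\nu(w)=\bigotimes_i\nu_i(w_{k(i)}),$$
*where each block $\nu_i:W_{k(i)}\to\mathrm{Mat}(\Delta_i)$ is of one of two kinds.*

- ***Linear:*** *$\nu_i$ is a linear bijection onto a coherent algebra and preserves both products.*
- ***Exceptional:*** *$\Delta_i=\mathbb Z_4^2$ and $\nu_i=\sigma\varphi_i$, where $\varphi_i$ is a linear bijection onto a coherent subalgebra of $\mathcal K$ and preserves both products.*

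We call $k(i)$ the *type* of the block. Comparing degrees gives
$$n_k=\#\{\text{linear blocks of type }k\}+2\,\#\{\text{exceptional blocks of type }k\}.\tag{2}$$

### 3.1. Existence of a parametrization

We use standard facts on algebraic groups [11]. In particular, a closed submonoid of an algebraic group is a subgroup, and closed connected subgroups generate a closed connected subgroup.

Let $\mathcal A=\operatorname{span}V$, a coherent algebra. Let $T\subseteq V$ consist of the matrices with no zero entry, and $G\subseteq V$ of the invertible matrices. Both sets are open and dense in $V$. Thus $T$ is a torus under $\circ$, and $G$ is a connected group under the matrix product.

Let $H\le \mathrm{GL}(\mathcal A)$ be generated by the entrywise multiplications by $T$ and the left and right multiplications by $G$. It is closed and connected, contains the scalars, and preserves $V$.

**Step 1: $H$ is irreducible on $\mathcal A$ and transitive on $V\setminus\{0\}$.** Both $T$ and $G$ span $\mathcal A$, so an invariant subspace is an ideal for both products. If nonzero, it contains a basis matrix $M$. It then contains $JMJ$, a nonzero multiple of $J$, and so equals $\mathcal A$.

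The orbit of $J$ is a union of translates of $T$, so it is open in $V$. An irreducible component of its complement is $H$-invariant and misses $T$. By irreducibility of the component, some fixed entry vanishes on it. It therefore spans a proper invariant subspace, and must be $\{0\}$.

**Step 2: $T$ is a maximal torus of $H$.** If $h\in H$ commutes with $T$, then $h(M)=h(M\circ J)=M\circ h(J)$ for all $M\in\mathcal A$. Here $h(J)\in V$ has no zero entry, because $h$ is invertible. Thus $h\in T$.

**Step 3: $V$ is a Segre–Veronese cone.** This is the well-known fact that a toric flag variety is a product of projective spaces. We include the argument.

The group $H$ acts faithfully and irreducibly, so it is reductive and its centre is the scalars. By Step 2 its semisimple rank is $\dim T-1=\dim\mathbb P(V)$. Let $H_1,\dots,H_r$ be the simple factors of the simply connected cover of $[H,H]$. Then $\mathcal A$ is a tensor product of nontrivial irreducible $H_k$-modules. The closed orbit $\mathbb P(V)$ is the orbit of the highest weight line, a product $\prod H_k/P_k$.

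Call a simple root *marked* if it is not orthogonal to the highest weight. Then $\dim H_k/P_k$ is the number of positive roots of $H_k$ that involve a marked root. Fix a marked root $\alpha$ of $H_k$. Each connected subdiagram containing $\alpha$ gives such a positive root, namely the sum of its nodes. There are at least $\operatorname{rank}H_k$ such subdiagrams, with equality only if the diagram is a path with end $\alpha$.

Since $\sum\dim H_k/P_k=\sum\operatorname{rank}H_k$, equality holds for each $k$ and there are no further such roots. This excludes a second marked root. It also excludes a multiple bond, since the highest root would then have a coefficient greater than 1. Hence
$$H_k=\mathrm{SL}(W_k),\qquad \mathcal A\cong\bigotimes_k\mathrm{Sym}^{n_k}W_k,$$
and $V$ is the image of $\nu(w)=\bigotimes w_k^{n_k}$. The group $H$ is the image of $\prod\mathrm{GL}(W_k)$ under the representation $\rho$ given by $\rho(g)\nu(w)=\nu(gw)$.

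**Step 4: (P1).** Choose bases $B_k$ in which $T$ is the image of the diagonal torus, and write $J=\nu(j)$. The $T$-orbit of $J$ is dense, so no coordinate of $j$ vanishes. Rescale the bases so that $j$ is the all-ones vector.

If $w$ has no zero coordinate, then $\rho(\operatorname{diag}w)\in T$ sends $J$ to $\nu(w)$. It is therefore entrywise multiplication by $\nu(w)$, so $\nu(w)\circ\nu(w')=\nu(w\circ w')$. Thus each entry of $\nu$ is a polynomial character of a torus, that is, a monomial. The entries span $\mathcal A^*$, so all monomials of multidegree $(n_k)$ occur. Choose a $0/1$ vector $\iota$ with $\nu(\iota)=I$.

**Step 5: (P2).** Write left and right multiplication by $g\in G$ as $\rho(\lambda(g))$ and $\rho(\lambda'(g))$. The components $\lambda_k(g),\lambda'_k(g)\in\mathrm{GL}(W_k)$ are defined up to scalars. The commutator of $\lambda_k(g)$ and $\lambda'_k(h)$ is a well-defined scalar matrix of determinant 1. It depends continuously on $(g,h)$, and $G$ is connected, so it equals 1.

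Let $\mathcal C_k\subseteq\mathrm{End}(W_k)$ be the commutant of all the $\lambda'_k(h)$. We have $\nu(\lambda(g)\iota)=g=\nu(\lambda'(g)\iota)$, and $G$ spans $\mathcal A$. Hence the vectors $\lambda_k(g)\iota_k$ span $W_k$, and so do the vectors $\lambda'_k(g)\iota_k$. The first fact shows that the map $\mathcal C_k\to W_k$, $c\mapsto c\iota_k$, is surjective. The second shows that it is injective.

Transport the product of $\mathcal C_k$ to $W_k$. If $g=\nu(u)\in G$, we may choose $\lambda(g)$ with $\lambda(g)\iota=u$. Then $\nu(u)\nu(v)=\nu(\lambda(g)v)=\nu(uv)$. By density this holds for all $u$. ∎

### 3.2. Decomposition into blocks

So far $W$ is an abstract algebra. We now recover a product structure on $\Omega$.

**Step 1: reduction to $r=1$.** From $J^2=|\Omega|J$ we get $j_k^2=q_kj_k$ for scalars $q_k$ with $\prod q_k^{n_k}=|\Omega|$. Put $E_k=\nu(j_1,\dots,\iota_k,\dots,j_r)$. This is a $0/1$ matrix with unit diagonal, and $E_k^2=s_kE_k$ for $s_k=|\Omega|/q_k^{n_k}$.

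Thus $E_k$ is a preorder in which every class of mutually related points has size $s_k$. A pair related in only one direction would give an entry at least $2s_k$ in $E_k^2$. So $E_k$ is an equivalence relation with $q_k^{n_k}$ classes. Since $E_1\circ\dots\circ E_r=I$, the map $\Omega\to\prod\Omega/E_k$ is injective. By counting, it is bijective.

The matrix $M=\nu(j_1,\dots,w_k,\dots,j_r)$ satisfies $E_kM=ME_k=s_kM$. Hence $M_{xy}$ depends only on $x_k,y_k$, and defines a matrix $\nu^{(k)}(w_k)$ on $\Omega/E_k$. Taking entrywise products gives $\nu=\bigotimes\nu^{(k)}$, with $\nu^{(k)}(\iota_k)=I$. Each $\nu^{(k)}$ is then a parametrization of a coherent variety. We may assume $r=1$ and drop the index $k$.

**Step 2: $\Gamma$ has the parameters of a Hamming graph.** Let $A_i$ be the matrix of the relation $d=i$. By (P1) it is nonzero exactly for $0\le i\le n$. We have $\nu(\iota+t\kappa)=\sum t^iA_i$ and
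$$(\iota+s\kappa)(\iota+t\kappa)=(1+(q-1)st)\,\iota+(s+t+(q-2)st)\,\kappa .$$
Apply $\nu$ and compare coefficients of $st^i$:
$$A_1A_i=(n-i+1)(q-1)A_{i-1}+i(q-2)A_i+(i+1)A_{i+1}.$$
So $q\ge2$ is an integer, $d$ is the distance in $\Gamma$, and $\Gamma$ is distance-regular with the intersection array of $H(n,q)$. By Egawa's theorem, $\Omega=\prod\Delta_i$ and $\Gamma$ is the Cartesian product of graphs $\Gamma_i$ on $\Delta_i$, each equal to $K_q$ or $S$.

**Step 3: $V$ consists of Kronecker products.** Let $d(x,y)=2$. Let $\beta,\gamma$ be the two colours in the monomial at $(x,y)$, possibly equal, and let $z,z'$ be the two common neighbours of $x,y$. Compare coefficients of $st$ in the $(x,y)$ entry of
$$\nu(\iota+su)\,\nu(\iota+tv)=\nu((\iota+su)(\iota+tv)).$$
By (1), this gives
$$u_{c(x,z)}v_{c(z,y)}+u_{c(x,z')}v_{c(z',y)}=u_\beta v_\gamma+u_\gamma v_\beta$$
for all $u,v$. Hence
$$c(x,z)=c(z',y),\qquad \{c(x,z),c(z,y)\}=\{\beta,\gamma\}.\tag{3}$$

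Apply (3) to the squares of the Cartesian product. It shows that the colour of an arc $(x,y)$ in direction $i$ depends only on $(x_i,y_i)$. So the off-diagonal part of every $\delta(w)$ is a Kronecker sum.

Let $\operatorname{diag}f\in\delta(W)$ be the diagonal part of $\delta(w)$. The commutator $[\operatorname{diag}f,A_1]$ lies in $\delta(W)$, so by (1)
$$f(x)-f(y)\text{ depends only on the colour of the arc }(x,y).\tag{4}$$
It follows that $f(x)=\sum_if_i(x_i)$ for suitable functions $f_i$. Thus $\delta(w)$ is a Kronecker sum and $\nu(\exp w)$ is a Kronecker product. Since $\exp W$ is dense in $W$, every $\nu(w)$ is a Kronecker product.

**Step 4: the blocks.** Let $\varepsilon_\beta(x,y)$ be the exponent of $w_\beta$ at $(x,y)$. The positive matrix $(2^{\varepsilon_\beta(x,y)})$ lies in $V$, so Step 3 gives
$$\varepsilon_\beta(x,y)=\sum_i\varepsilon_{\beta,i}(x_i,y_i).$$
As $\min\varepsilon_\beta=0$, we can normalize every $\varepsilon_{\beta,i}$ to have minimum 0. These functions are then integer-valued, and they define monomial maps $\nu_i$ with $\nu=\bigotimes\nu_i$.

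Each $\nu_i$ is homogeneous because $\nu$ is. Since $w_\beta^n$ occurs in $\nu$, the pure power $w_\beta^{\deg\nu_i}$ occurs in $\nu_i$ for every $\beta$. The $0/1$ matrices $\nu_i(\iota)$ have Kronecker product $I$, so each equals $I$. Therefore the degree in the colours of an entry of $\nu_i$ is the distance in $\Gamma_i$, and
$$\deg\nu_i=\operatorname{diam}\Gamma_i\in\{1,2\}.$$

By (P2), $\nu_i(u)\nu_i(v)=\theta_i(u,v)\,\nu_i(uv)$ for a rational function $\theta_i$, homogeneous of degree 0. Its denominator divides $(uv)_\beta^{\deg\nu_i}$ for every $\beta$. The bilinear forms $(uv)_\beta$ have no nonconstant common factor. Indeed, such a factor would be bihomogeneous, say of positive degree in $u$, and setting $v=\iota$ would give a common factor of all the coordinates $u_\beta$. Hence $\theta_i$ is constant, and $\theta_i(\iota,\iota)=1$. So $\nu_i$ preserves both products.

The image of $\nu_i$ is stable under transposition because $V$ is. If $\Gamma_i=K_q$, then $\nu_i$ is linear and injective, so it is a linear block.

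**Step 5: the case $\Gamma_i=S$.** Work in one copy of $\Gamma_i$ inside $\Gamma$. Let $g=\pm e_\alpha$ and $h=\mp e_{\alpha'}$, with opposite signs and $\alpha'\ne\alpha$. Applying (3) to $x$ and $x+g+h$ gives
$$c(x,x+g)=c(x+h,x+h+g).$$
The two choices of $h$ generate $\mathbb Z_4^2$, so $c(x,x+g)$ depends only on $g$. Applying (3) to $x$ and $x+2g$ shows that $g$ and $-g$ have the same colour. Call it $c_\alpha$.

By (4), $f(x)-f(x+g)$ is independent of $x$. It is therefore zero, as $g$ has finite order. So all diagonal entries of $\nu_i$ are the same monomial. Since all pure squares occur, there is only one diagonal coordinate, say $c_0$.

The second part of (3) now gives $\nu_i=\sigma\varphi_i$, where $\varphi_i(w)=w_{c_0}+\sum w_{c_\alpha}g_\alpha$. This map preserves $\circ$, and it is injective because all pure squares occur. The matrix $\sigma(w)$ determines $w$ up to sign, so Lemma 1 gives $\varphi_i(uv)=\pm\varphi_i(u)\varphi_i(v)$. As $W\times W$ is irreducible, one sign holds identically, and $u=v=\iota$ shows that it is $+$. The block is exceptional. This proves Theorem C. ∎

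## 4. The variety of a graph

### 4.1. Reductions

We have $(X\boxtimes Y)^\circ=X^\circ\times Y^\circ$, and direct factors of a graph with all loops have all loops. So the strong product is a special case of the direct product.

For the direct product we use the usual reduction by *twins*, that is, vertices with equal neighbourhoods [9]. A *reduced graph* is a connected, non-bipartite, twin-free graph with positive integer vertex weights of greatest common divisor 1. Weights multiply under $\times$.

Given $X$, let $g$ be the greatest common divisor of the sizes of its twin classes. Let $X_0$ be its quotient by twins, where a class $C$ has weight $|C|/g$. Twin classes of a product are products of twin classes. Hence $X\mapsto(g,X_0)$ is a multiplicative bijection on isomorphism classes. The primes are the graphs $K_p^\circ$ with $p$ prime, together with the graphs that have $g=1$ and $X_0$ prime.

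**Lemma 2.** *For $\equiv_m$ with $m\ge2$, and for quantum isomorphism, $X\equiv Y$ if and only if the two integers $g$ agree and $X_0\equiv Y_0$.*

*Proof.* Equivalences of the weighted quotients lift by numbering the vertices of each class.

Conversely, the twin relation $E$ is the zero set of $A_X(J-A_X)+(J-A_X)A_X$. So $E\in\mathrm{WL}(X)$, and $\Phi(E)$ is the twin relation of $Y$.

The members of an $m$-system therefore descend to weight-preserving partial isomorphisms of the quotients. A bijection $f_p$ defines an $s$-regular bipartite multigraph between the twin classes of size $s$ on the two sides. Perfect matchings in these multigraphs give the required bijection of the quotients.

For a quantum isomorphism, $Eu=u\Phi(E)$ says that
$$\bar u_{CC'}:=\sum_{y'\in C'}u_{xy'}=\sum_{y\in C}u_{yx'}\qquad(x\in C,\ x'\in C')$$
is well defined. By (E3) it is a quantum isomorphism of the quotients. It preserves class sizes because $|C|\bar u_{CC'}=|C'|\bar u_{CC'}$. ∎

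It now suffices to prove Theorem A in two cases, for graphs with at least two vertices. In each case we specify a set of *generators*.

- **Case $\square$.** $X$ is connected and simple. The generators are $\exp(tA_X)$ for $t>0$.
- **Case $\times$.** $X$ is reduced. The generators are $A_X$ and the diagonal matrix $D_X$ of weights.

Let $V(X)$ be the smallest closed cone that contains $I$, $J$ and the generators and is stable under the operations. Its span is $\mathrm{WL}(X)$. The generators of a product are Kronecker products of generators, so
$$V(X*Y)\subseteq\{M\otimes N: M\in V(X),\ N\in V(Y)\}.\tag{5}$$

### 4.2. Blocks are prime factors

**Lemma 3.** *$V(X)$ is a coherent variety.*

*Proof.* We must prove irreducibility. Let $P$ be the set of matrices in $V(X)$ whose entries are all positive reals. It contains $J$. Its closure $V_+$ is a cone that is stable under the operations.

The closure of $P$ in the torus $(\mathbb C^*)^{\Omega\times\Omega}$ is a subgroup. Characters of the torus are positive on $P$, so if a nonzero power of a character is trivial on $P$, the character itself is trivial on $P$. The subgroup is therefore connected, and $V_+$ is irreducible.

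It remains to show that $V_+$ contains $I$ and the generators. Put $A=A_X$. In Case $\square$, the matrices $\exp(tA)$ are positive and tend to $I$ as $t\to0$.

In Case $\times$, choose $l$ with $M=A^{2l}$ positive. The columns of $A$ are distinct nonzero $0/1$ vectors, and $\ker A^l=\ker A$. So no two columns of $A^l$ are proportional, and $M_{xy}^2<M_{xx}M_{yy}$ for $x\ne y$.

Put $D=M\circ I$. The invertible elements of $V(X)$ form a group, so $D^{-1}(M\circ M)D^{-1}\in P$. The entrywise powers of this matrix tend to $I$, so $I\in V_+$. Finally, $AP\subseteq P$ and $D_XP\subseteq P$. Taking closures and using $I\in V_+$ gives $A,D_X\in V_+$. ∎

Fix a parametrization $\nu$ of $V(X)$ and a decomposition into blocks. Each block defines a factor $X_i$ of $X$ on $\Delta_i$, as follows.

*Case $\square$.* The matrix $A_X$ is tangent to $V(X)$ at $I$ and has zero diagonal. So $A_X=\delta(a)$ for some $a$ with $a\circ\iota=0$. By (1) and (P1), $a$ is a $0/1$ vector. Let $X_i$ have adjacency matrix $\delta_i(a_{k(i)})$, where $\delta_i$ is the differential of $\nu_i$ at the identity. Then $A_X$ is the Kronecker sum of these matrices, so $X$ is the Cartesian product of the $X_i$.

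*Case $\times$.* Write $A_X=\nu(a)$ with $a$ a $0/1$ vector, and $D_X=\nu(b)$ with $b=b\circ\iota$. By (P1), the diagonal coordinates of each $b_k$ have positive rational ratios. Rescale them to positive integers with greatest common divisor 1. Then $\nu(b)$ is a multiple of $D_X$ whose diagonal entries are positive integers with greatest common divisor 1, so it still equals $D_X$.

Let $X_i$ have adjacency matrix $\nu_i(a_{k(i)})$ and weight matrix $\nu_i(b_{k(i)})$. The adjacency matrices are symmetric because their Kronecker product is. Thus $X$ is the direct product of the $X_i$, and consequently each $X_i$ is reduced.

**Proposition 4.** *The $X_i$ are the prime factors of $X$. The exceptional graphs are prime, and $X_i$ is an exceptional graph exactly when its block is exceptional. In that case $X_i=Q^\#$, where $A_Q=\varphi_i(a_{k(i)})$.*

*Proof.* By (5), the image of $\nu_i$ lies in $V(X_i)$. Also by (5), a graph $Z$ is prime if $V(Z)$ contains either of the following.

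- The matrix $I+J$. It is not a Kronecker product for any nontrivial decomposition.
- The curve $\sigma(1+t(g_1+g_2+g_3))$. Its tangent $A_S$ is not a Kronecker sum for any nontrivial decomposition. Indeed, neighbourhoods in $S$ are hexagons, whereas neighbourhoods in a nontrivial connected Cartesian product are disconnected.

The first criterion applies to linear blocks and the second to exceptional blocks. So every $X_i$ is prime.

Suppose the block is exceptional. It has one diagonal coordinate, so all weights are 1. The matrix $\varphi_i(a_{k(i)})$ defines a Cayley graph $Q$ of the Klein group, and $X_i\equiv_2Q*Q$ by Lemma 1. Hence $Q$ is connected, and in Case $\times$ it is also non-bipartite and twin-free. In Case $\times$ this leaves $K_4$ and $C_4^\circ$. In Case $\square$ it leaves $K_4$ and $C_4$, but $C_4$ would give $X_i\cong C_4\square C_4$, which is not prime. Automorphisms of $\mathbb Z_4^2$ permute $e_1,e_2,e_3$ arbitrarily, so in each case $X_i\cong Q^\#$.

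Finally, let $Q$ be a base graph. It is prime by inspection, so $V(Q)$ has a single block, necessarily linear. Thus $\operatorname{span}(I,J)\subseteq V(Q)\subseteq\mathcal K$. The map $\sigma$ preserves the operations and sends the generators of $Q$ to those of $Q^\#$. Images and preimages of closed cones under $\sigma$ are closed cones. Hence $V(Q^\#)=\sigma(V(Q))$, and $Q^\#$ is prime by the second criterion.

The equations $w_0^2=2$ and $w_0w_1=w_1^2=1$ are inconsistent, so $I+J\notin\sigma(\mathcal K)$. Therefore $Q^\#$ never comes from a linear block. ∎

## 5. Proof of Theorem A

### 5.1. Dimension two

Let $X\equiv_2Y$, with algebraic isomorphism $\Phi$. Then $\Phi(V(X))=V(Y)$. Since $\Phi$ preserves basis matrices, $\nu'=\Phi\nu$ is a parametrization of $V(Y)$. It has the same algebras $W_k$ and degrees $n_k$, and the same vectors $a,b$ describe $Y$. Apply Theorem C and Proposition 4 to both $\nu$ and $\nu'$.

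Fix a type $k$. A factor coming from a linear block is the image of $a_k$ (and $b_k$) under an isomorphism of $W_k$ onto a coherent algebra. The same is true of the base graph $Q$ of an exceptional block. By (E1), all these graphs, for both $X$ and $Y$, are $\equiv_2$-equivalent. By (2), each side has $n_k$ of them when every such $Q$ is counted twice. This proves part 2. ∎

We keep this notation for part 1. The arc-coloured graphs $\Gamma,\Gamma'$ of $\nu,\nu'$ correspond under $\Phi$. Each is a Cartesian product of complete graphs, one for each linear block, and copies of $S$, one for each exceptional block.

A *line* is a copy of $\Delta_i$, for a linear block $i$, obtained by fixing all the other coordinates. A line consists of any two of its points together with their common neighbours in $\Gamma$. An arc lies in no line exactly when its ends have two non-adjacent common neighbours.

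It suffices to match the linear blocks so that matched blocks are equivalent as *arc-coloured complete graphs*. Such blocks have the same type. The colour of $(x,y)$ then determines the adjacency of $x,y$, and the loop and weight at $x$, by the same rule on both sides. So the corresponding factors are equivalent. By (2), the exceptional blocks of each type are then equally numerous. They give isomorphic factors, because their base graphs are $\equiv_2$-equivalent.

### 5.2. Dimension $m\ge3$

Let $\mathcal F$ be an $m$-system. Its members preserve arcs and colours. Suppose $\{x\mapsto x',y\mapsto y'\}\in\mathcal F$, where $(x,y)$ is an arc. This map can be extended by any two further vertices on either side. So $(x,y)$ lies in a line if and only if $(x',y')$ does.

Suppose they lie in lines $\ell,\ell'$. Let $\mathcal F'$ consist of all restrictions of those $p\in\mathcal F$ that have size at least 2, domain in $\ell$ and image in $\ell'$. A member of $\mathcal F'$ of size at most $m$ is contained in such a $p$ with $2\le|p|\le m$. The bijection $f_p$ maps $\ell$ onto $\ell'$, by the description of lines through common neighbours. Hence $\mathcal F'$ is an $m$-system, and $\ell\equiv_m\ell'$ as coloured graphs.

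Now map $(x,y)$ to $(x',y')$, where $x'=f_\varnothing(x)$ and $y'=f_{\{x\mapsto x'\}}(y)$. This is a bijection on ordered pairs, with $\{x\mapsto x',y\mapsto y'\}\in\mathcal F$. So the lines in a given $\equiv_m$-class contain equally many arcs on the two sides. A linear block on $q$ points contributes exactly $|\Omega|(q-1)$ arcs. Hence each class occurs equally often among the linear blocks of $X$ and of $Y$. ∎

### 5.3. Quantum isomorphism

The following argument is related to Gromada's theorem [8] that, for $q\ge3$, quantum symmetries of $H(n,q)$ permute the directions classically.

Let $u$ be a quantum isomorphism. By (E3), $u_{xx'}u_{yy'}=0$ if one of $(x,y),(x',y')$ is an arc and the other is not an arc of the same colour.

**Step 1: lines are preserved.** Fix $x,x'$. Let $L,L'$ be the adjacency matrices of their neighbourhoods in $\Gamma,\Gamma'$. For neighbours $y$ of $x$ and $y'$ of $x'$, put $U_{yy'}=u_{xx'}u_{yy'}$. Multiplying the entries of $A_\Gamma u=uA_{\Gamma'}$ on the left by $u_{xx'}$ gives
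$$LU=UL'.\tag{6}$$
Multiply the $(y,y')$ entry of $L^3U=UL'^3$ on the right by $u_{yy'}$. This gives $(L^3)_{yy}U_{yy'}=(L'^3)_{y'y'}U_{yy'}$.

If a type has an exceptional block on either side, its linear blocks have four points. They contribute triangles to neighbourhoods, whereas exceptional blocks contribute hexagons. Hence $U_{yy'}=0$ if exactly one of the two arcs lies in a line.

Fix a type $k$ and put $q=q_k$. If $q=2$, all its factors have two vertices, so they are isomorphic by Section 5.1. Assume $q\ge3$. All lines and blocks below are linear and of type $k$.

**Step 2: comparing a line with a block.** Let $\ell$ be a line of $X$ and let $l$ be a block of $Y$. For $s\in\Delta'_l$ put $P_s(x)=\sum_{x':\,x'_l=s}u_{xx'}$. For fixed $x$ these are orthogonal projections with sum 1. For distinct $x,y\in\ell$ put
$$p(x,y)=\sum_{\substack{(x',y')\text{ an arc}\\ \text{in direction }l}}u_{xx'}u_{yy'}=1-\sum_sP_s(x)P_s(y).$$

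Let $\xi$ be the indicator vector of the neighbours of $x'$ in direction $l$. Then $L'\xi=(q-2)\xi$, so (6) gives $L(U\xi)=(q-2)U\xi$. Hence $U\xi$ is constant on the component $\ell\setminus\{x\}\cong K_{q-1}$. Summing over $x'$ shows that $p(x,y)$ does not depend on $y$. Since $p(y,x)=p(x,y)^*$, it does not depend on $x$ for fixed $y$ either. As $q\ge3$, it is a self-adjoint element $p$ that depends only on $\ell$ and $l$.

Put $e=1-p$. For distinct $x,y\in\ell$,
$$P_s(x)e=P_s(x)P_s(y)=eP_s(y).$$
With a third point $z\in\ell$ we get $P_s(x)e=eP_s(y)=P_s(z)e=eP_s(x)$. So $e$ commutes with every $P_s(x)$, and
$$e^2=\sum_seP_s(x)P_s(y)=\sum_seP_s(y)=e.$$

The elements $v_{xs}=pP_s(x)$ are therefore projections, with row sums $p$ and with $v_{xs}v_{ys}=0$ for $x\ne y$. The $q$ column sums are projections below $p$ with total $qp$, so each equals $p$. For $x\ne y$ and $s\ne t$, the product $v_{xs}v_{yt}$ vanishes unless $(x,y)$ and $(s,t)$ have the same colour. Thus, if $p\ne0$, then $v$ is a colour-preserving quantum isomorphism from $\ell$ to $\Delta'_l$, over the corner algebra with unit $p$.

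**Step 3: the matching.** Fix $x$. Let $p_{il}$ be the projection of Step 2 for the line through $x$ in direction $i$ and the block $l$. By Step 1, $\sum_lp_{il}=1$. Again by Step 1,
$$(q-1)\sum_ip_{il}=\sum_{\substack{(x',y')\text{ an arc}\\ \text{in direction }l}}u_{xx'}\sum_{y\in\Omega}u_{yy'}=q-1.$$
Applying a state to $(p_{il})$ gives a doubly stochastic matrix. Its support contains a permutation, and this is the required matching. Theorem A is proved. ∎

## 6. Consequences

**Proof of the Corollary.** Membership in each of the three classes is $\equiv_2$-invariant, so part 1 follows from Theorem A.

Suppose a prime factor is not identified. Replacing it by an equivalent non-isomorphic graph gives an equivalent product, which is non-isomorphic to the original by unique factorization. For $m=2$ the same applies to replacing $Q*Q$ by $Q^\#$. This proves necessity in parts 2 and 3.

Sufficiency in part 2 is immediate from Theorem A. In part 3, $X$ has no exceptional factor, since these are not identified. If $Y\equiv_2X$, then $Y$ has none either, as otherwise some $Q$ would occur twice in $X$. Theorem A now gives $Y\cong X$. ∎

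**Proof of Theorem B.** Take $\nu$ and $a$ as in Section 4. Each $W_k$ is isomorphic to a coherent algebra, so it has a transposition, and $\nu$ preserves all the operations. Let $W^0\subseteq W$ be the smallest subspace that contains $\iota,j,a$ and is stable under the componentwise operations.

The closure of $\nu(W^0)$ is a cone, stable under the operations, that contains $I$, $J$ and $\exp(tA_X)=\nu(\exp ta)$. So it equals $V(X)$. Hence $W^0$ has dense image in $\prod\mathbb P(W_k)$. This has two consequences.

First, $W^0$ projects onto each $W_k$, so $a_k$ generates $W_k$ as a coherent algebra. The image of a linear block is therefore $\mathrm{WL}(X_i)$.

Second, for $k\ne k'$ there is no algebraic isomorphism $\psi:W_k\to W_{k'}$ taking $a_k$ to $a_{k'}$. Otherwise every $w\in W^0$ would satisfy $w_{k'}=\psi(w_k)$, contradicting density. Together with Section 5.1, this shows that the types are exactly the classes $C$.

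Let $C$ be the class of type $k$. The image of $\nu^{(k)}=\bigotimes_{k(i)=k}\nu_i$ lies in $V(X_C)$ by (5). It is also a coherent variety containing the generators of $X_C$, so it equals $V(X_C)$. Taking spans gives $\mathrm{WL}(X)=\bigotimes_C\mathrm{WL}(X_C)$.

Two pairs lie in the same basis relation of $\mathrm{WL}(X_C)$ exactly when they carry the same monomial of $\nu^{(k)}$. If all blocks are linear, this is the definition of the exponentiation. If $S\in C$, then $W_k\cong\mathrm{WL}(K_4)$ has a single colour, and the monomial records only the distance. ∎

**The questions of [5].** The product of $s$ copies of $S$ and $t$ copies of $K_4$ has coherent rank $2s+t+1$. This is less than $(2s+1)(t+1)$ when $s,t\ge1$. For $t=0$ it is less than the rank $\binom{s+2}{2}$ of the exponentiation when $s\ge2$. So Theorem B gives exact criteria:

- The tensor formula of [5] fails if and only if both $S$ and $K_4$ are prime factors.
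- The containment in an exponentiation is strict if and only if the class consists of at least two copies of $S$.

A $\mathrm{WL}_3$-closed graph has no factor $S$. Indeed, within one layer of a factor $S$, the pairs $(0,2e_1)$ and $(0,e_1-e_2)$ lie in the same basis relation of $\mathrm{WL}(X)$. But only the second has adjacent common neighbours, and $\mathrm{WL}_3$ detects this. Thus $\mathrm{WL}_3$-closedness suffices for both equalities, whereas the vacuous $\mathrm{WL}_2$-closedness does not.

**Sum-rank metric graphs.** These graphs [1] motivated the questions of [5]. They are Cartesian products of bilinear forms graphs over $\mathbb F_q$. A bilinear forms graph is either complete, or any two vertices at distance 2 have $q(q+1)>2$ common neighbours. It is therefore prime and different from $S$. Its order and diameter determine the matrix shape up to transposition. So the coherent configuration of every sum-rank metric graph is the tensor product, over the distinct shapes, of the symmetric exponentiations of the bilinear forms schemes.

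**Connectedness is necessary.** By [4] and Theorem A, for every $m\ge3$ there are non-isomorphic connected Cartesian primes $Z\equiv_mZ'$. The disjoint unions $Z+Z$ and $Z+Z'$ are $\equiv_m$-equivalent, but only the first is a nontrivial Cartesian product.

## References

1. A. Abiad, A. L. Gavrilyuk, A. P. Khramova, I. Ponomarenko, *A linear programming bound for sum-rank metric codes*, arXiv:2406.15926.
2. T. Banica, J. Bichon, *Quantum automorphism groups of vertex-transitive graphs of order ≤ 11*, J. Algebraic Combin. 26 (2007).
3. A. E. Brouwer, A. M. Cohen, A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
4. J.-Y. Cai, M. Fürer, N. Immerman, *An optimal lower bound on the number of variables for graph identification*, Combinatorica 12 (1992).
5. J. Cai, J. Guo, A. L. Gavrilyuk, I. Ponomarenko, *Cartesian products of graphs and their coherent configurations*, Discrete Math. 348 (2025), 114526; arXiv:2411.02689.
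6. G. Chen, I. Ponomarenko, *Coherent Configurations*, Central China Normal University Press, 2019.
7. Y. Egawa, *Characterization of H(n,q) by the parameters*, J. Combin. Theory Ser. A 31 (1981).
8. D. Gromada, *Quantum symmetries of Cayley graphs of abelian groups*, arXiv:2106.08787.
9. R. Hammack, W. Imrich, S. Klavžar, *Handbook of Product Graphs*, 2nd ed., CRC Press, 2011.
10. L. Hella, *Logical hierarchies in PTIME*, Inform. and Comput. 129 (1996).
11. J. E. Humphreys, *Linear Algebraic Groups*, Springer, 1975.
12. M. Lupini, L. Mančinska, D. E. Roberson, *Nonlocal games and quantum permutation groups*, J. Funct. Anal. 279 (2020).
13. L. Mančinska, D. E. Roberson, *Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs*, FOCS 2020.
14. S. S. Shrikhande, *The uniqueness of the L₂ association scheme*, Ann. Math. Statist. 30 (1959).
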